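\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\let\pa=\partial
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{proposition}[Theorem]{Proposition}
\newtheorem{remark}[Theorem]{Remark}

\begin{document}

\title[Traveling waves near Couette flow on the $\beta$-plane]{A short proof of the sharp criterion for traveling waves near Couette flow on the $\beta$-plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang, Zhang and Zhu determined the periods $T$ and Coriolis parameters $\beta$ for which the $\beta$-plane equation on $\mathbb{T}\times[-1,1]$ has non-parallel traveling waves arbitrarily close to Couette flow in $H^{\geq5}$. We give a short, self-contained proof of their theorem. Non-existence follows from one energy estimate, valid for all traveling speeds at once, with no compactness or unique continuation argument. Existence follows from one application of the Crandall-Rabinowitz theorem in streamline coordinates, where the shear modes can be left out. A few more lines lower the regularity in the non-existence part to the sharp range $H^{>5/2}$.
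\end{abstract}

\maketitle

\section{Introduction}

On planetary scales, the motion of a fluid is shaped by the variation of the Coriolis force with latitude. The simplest model which retains this effect is the $\beta$-plane equation
\begin{equation}\label{eq}
\pa_t\vec v+(\vec v\cdot\nabla)\vec v=-\nabla P-\beta yJ\vec v,\qquad \nabla\cdot\vec v=0,
\end{equation}
for the velocity $\vec v=(u,v)$ and the pressure $P$, with $J\vec v=(-v,u)$. We pose it in the channel $D_T=\mathbb{T}\times[-1,1]$, $\mathbb{T}=\mathbb{R}/(T\mathbb{Z})$, with
\begin{equation}\label{bc}
v=0\quad\text{on}\quad y=\pm1,
\end{equation}
and write $\alpha=2\pi/T$. A \emph{traveling wave} with speed $c$ is a solution of \eqref{eq}-\eqref{bc} on $D_T$ of the form $(u(x-ct,y),v(x-ct,y))$. It is \emph{non-parallel} if $v\not\equiv0$. Its vorticity $\omega=v_x-u_y$ satisfies
\begin{equation}\label{vor}
(u-c)\omega_x+v(\omega_y+\beta)=0.
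\end{equation}
Incompressibility gives $\omega_x=\Delta v$ and $\omega_y=-\Delta u$, so \eqref{vor} reads
\begin{equation}\label{v-eq}
(u-c)\Delta v+qv=0,\qquad q:=\beta-\Delta u.
\end{equation}

Non-parallel traveling waves near Couette flow $(y,0)$ are an obstruction to inviscid damping. For $\beta=0$, Lin and Zeng \cite{LZ} showed that they exist for $H^{<5/2}$ velocity perturbations and do not exist for $H^{>5/2}$ ones. For $\beta\neq0$, smooth waves may bifurcate with speeds outside the range of the flow \cite{LYZ,LWZZ}. Wang, Zhang and Zhu \cite{WZZ} found exactly when waves are present near Couette flow. Their answer involves the principal eigenvalue
\begin{equation}\label{lambda}
\lambda_1(\beta,-1)=\inf_{\phi\in H_0^1(-1,1),\ \|\phi\|_{L^2}=1}\int_{-1}^1\Big(|\phi'|^2-\frac{\beta}{y+1}|\phi|^2\Big)dy
\end{equation}
of a singular Rayleigh-Kuo boundary value problem (BVP). The following is their main result, \cite[Theorem 1.3]{WZZ}, where it is stated for $s\geq5$.

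\begin{Theorem}\label{main}
The function $\lambda_1(\cdot,-1)$ has a unique zero $\beta_*>0$. The function $\alpha_\beta=\sqrt{-\lambda_1(|\beta|,-1)}$ is continuous and increasing on $[\beta_*,\infty)$ and tends to $\infty$ with $\beta$. Put $T_\beta=2\pi/\alpha_\beta$ for $|\beta|>\beta_*$, and let $s>3$.

$(1)$ Suppose that $0<|\beta|\leq\beta_*$ and $T>0$, or that $|\beta|>\beta_*$ and $0<T<T_\beta$. Then there is $\varepsilon_0>0$ such that every traveling wave, of any speed $c\in\mathbb{R}$, with $\|(u,v)-(y,0)\|_{H^s(D_T)}<\varepsilon_0$ has $v\equiv0$.

$(2)$ Suppose that $|\beta|>\beta_*$ and $T\geq T_\beta$. Then for each $\varepsilon>0$ there is a non-parallel traveling wave $(u_\varepsilon,v_\varepsilon)$ with $\|(u_\varepsilon,v_\varepsilon)-(y,0)\|_{H^s(D_T)}<\varepsilon$. The speeds $c_\varepsilon$ converge as $\varepsilon\to0$ to a number $c_0$ whose sign is opposite to that of $\beta$. Moreover, $|c_0|=1$ if $T=T_\beta$, and $|c_0|>1$ if $T>T_\beta$.
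\end{Theorem}

In \cite{WZZ}, part (1) is proved by passing to the limit along a sequence of waves, in four cases according to the limiting speed. Speeds in $(-1,1)$ require uniform $H^4$ bounds and a spectral theorem from \cite{LYZ}. Constantin, Lin and Zhu \cite{CLZ} later obtained the dichotomy in $C^2$, and for more general monotone shear flows, by working with a single wave. They exclude interior speeds by a unique continuation theorem based on a Carleman estimate, and treat the remaining speeds by a separate energy argument. Both papers take the existence of waves from the bifurcation lemma of Lin, Wei, Zhang and Zhu \cite{LWZZ}. The proof of that lemma modifies the shear profile, in order to secure transversality and to remove a possible $x$-independent element of the kernel.

The purpose of this paper is to prove Theorem \ref{main} directly, using none of these results. Let us describe the two steps for $\beta>0$.

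For (1), we multiply \eqref{v-eq} by $v/(u-c)$ and look at one vertical segment at a time. The part of the segment below the critical level $\{u=c\}$ contributes with a good sign. On the part above it, $v$ vanishes at both ends, and \emph{sliding this part down to the wall} produces a test function for \eqref{lambda}. Thus no speed is worse than $c=-1$, and one inequality covers all speeds. The vanishing of $v$ at the point where $u$ is closest to $c$ is used in \cite{WZZ}. The favorable sign on $\{u<c\}$, and the idea of an energy comparison for a single wave, appear in \cite{CLZ}.

For (2), the unknown is the vertical displacement of the streamlines, as in the transformation of Dubreil-Jacotin \cite{DJ,CS}. We do not prescribe the vorticity as a function of the stream function. We require instead that \emph{each streamline keeps its mean height}, which removes the $x$-independent modes from the problem. (A related use of an unknown vorticity function is made in \cite{CDG}.) The bifurcation parameter is the Coriolis parameter itself, so transversality is automatic. Its prescribed value is restored at the end by rescaling the velocity, a device used in \cite{WZZ} for $T=T_\beta$.

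We add two complements, which play no role in the proof of Theorem \ref{main}. The first is \cite[Theorem 1.1]{WZZ}, again stated there for $s\geq5$. It also follows from \cite[Theorem 3.1]{CLZ}.

\begin{Theorem}\label{inside}
Given $\beta\neq0$, $T>0$, $s>3$ and $\delta\in(0,1)$, there is $\varepsilon_\delta>0$ such that every traveling wave with $|c|\leq1-\delta$ and $\|(u,v)-(y,0)\|_{H^s(D_T)}<\varepsilon_\delta$ has $v\equiv0$.
\end{Theorem}

The second addresses the question on regularity raised in \cite[Remark 1.4 (5)]{WZZ}. We have not found it in the literature.

\begin{Theorem}\label{low}
Theorem $\ref{main}$ holds for every $s>5/2$.
\end{Theorem}

\begin{remark}
By \cite[Theorem 1.5]{WZZ}, non-parallel steady states exist near Couette flow when $s<5/2$, so the exponent $5/2$ cannot be lowered. That construction and the Gevrey damping theorem of \cite{WZZ} are independent of Theorem $\ref{main}$ and are not reproved here.
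\end{remark}

Section 2 collects the facts needed about \eqref{lambda}. Parts (1) and (2) of Theorem \ref{main} are proved in Sections 3 and 4, and the two complements in Section 5. All functions are real-valued. We may assume throughout that $\beta>0$, because the substitution
\[
(u,v)(x,y)\mapsto-(u,v)(-x,-y),\qquad (c,\beta)\mapsto(-c,-\beta)
\]
preserves traveling waves and their distance to Couette flow.

\section{The principal eigenvalue and the critical Coriolis parameter}

We recall Hardy's inequality \cite{HLP}: if $\phi\in H^1(-1,1)$ vanishes at $z\in[-1,1]$, then
\begin{equation}\label{hardy}
\Big\|\frac{\phi}{y-z}\Big\|_{L^2(-1,1)}\leq2\|\phi'\|_{L^2(-1,1)}.
\end{equation}

\begin{lemma}\label{lem-lambda}
$\lambda_1(\cdot,-1)$ is continuous and strictly decreasing on $\mathbb{R}$, equals $\pi^2/4$ at $0$, and tends to $-\infty$ as $\beta\to\infty$.
\end{lemma}

\begin{proof}
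By \eqref{hardy}, the integral in \eqref{lambda} is at least $\|\phi'\|_{L^2}^2-2|\beta|\|\phi'\|_{L^2}\geq-\beta^2$. So $\lambda_1(\cdot,-1)$ is a finite infimum of affine functions, hence concave and continuous. Since $1/(y+1)\geq1/2$, we have $\lambda_1(\beta+t,-1)\leq\lambda_1(\beta,-1)-t/2$ for $t>0$. The value at $0$ is the first Dirichlet eigenvalue of $(-1,1)$.
\end{proof}

This proves the assertions on $\beta_*$ and $\alpha_\beta$ in Theorem \ref{main}. Now fix $T>0$, and define $\beta_T>\beta_*$ by $\lambda_1(\beta_T,-1)=-\alpha^2$. By Lemma \ref{lem-lambda}, the hypothesis of (1) says that $0<|\beta|<\beta_T$, and that of (2) says that $|\beta|\geq\beta_T$, with equality exactly when $T=T_\beta$.

For $c\leq-1$, let $B(c)$ be the largest constant such that
\begin{equation}\label{B}
B(c)\int_{-1}^1\frac{\phi^2}{y-c}\,dy\leq E(\phi):=\int_{-1}^1\big(|\phi'|^2+\alpha^2\phi^2\big)dy
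\end{equation}
for all $\phi\in H_0^1(-1,1)$.

\begin{lemma}\label{lem-B}
$B$ is positive and continuous on $(-\infty,-1]$, $B(-1)=\beta_T$, and $B(c)\to\infty$ as $c\to-\infty$.
\end{lemma}

\begin{proof}
We have $\beta\leq B(-1)$ if and only if $\lambda_1(\beta,-1)\geq-\alpha^2$, so $B(-1)=\beta_T$. Next, $1/B(c)$ is the supremum of $\int\phi^2/(y-c)\,dy$ over $E(\phi)=1$, and such $\phi$ satisfy $\phi(y)^2\leq y+1$. Hence $0<1/B(c)\leq2$, and by dominated convergence
\[
\Big|\frac1{B(c')}-\frac1{B(c)}\Big|\leq\int_{-1}^1\Big|\frac{y+1}{y-c'}-\frac{y+1}{y-c}\Big|dy\to0\quad\text{as }c'\to c.
\]
Finally, $y-c\geq|c+1|$ gives $B(c)\geq\alpha^2|c+1|$.
\end{proof}

\section{Non-existence of traveling waves for $0<|\beta|<\beta_T$}

The first lemma contains the sliding argument.

\begin{lemma}\label{slide}
Let $f\in C^1([-1,1])$ with $f'\geq a>0$, and let $z$ be the point where $|f|$ is smallest. Then $f(z)=0$ or $z=\pm1$, and
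\begin{equation}\label{slope}
\frac{f(y)}{y-z}\geq a\quad\text{for }y\neq z.
\end{equation}
If $\phi\in H_0^1(-1,1)$ and $\phi(z)=0$, then
\begin{equation}\label{key}
\int_z^1\frac{\phi^2}{f}\,dy\leq\frac{E(\phi)}{a\beta_T}.
\end{equation}
\end{lemma}

\begin{proof}
Either $f(z)=0$, or $z=-1$ and $f(z)>0$, or $z=1$ and $f(z)<0$. In each case $f(z)(y-z)\geq0$, which gives \eqref{slope}. Translate $\phi|_{[z,1]}$ to the interval $[-1,-z]$ and extend it by zero to a function $\tilde\phi\in H_0^1(-1,1)$. By \eqref{slope} and \eqref{B} with $c=-1$,
\[
a\int_z^1\frac{\phi^2}{f}\,dy\leq\int_z^1\frac{\phi^2}{y-z}\,dy=\int_{-1}^1\frac{\tilde\phi^2}{y+1}\,dy\leq\frac{E(\tilde\phi)}{\beta_T}\leq\frac{E(\phi)}{\beta_T}.\qedhere
\]
\end{proof}

For any traveling wave, $\int_0^Tv\,dx=0$ for all $y$: this integral vanishes on the walls, and its $y$-derivative is $-\int_0^Tu_x\,dx=0$. Wirtinger's inequality in $x$ therefore gives
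\begin{equation}\label{wirt}
\int_0^TE(v(x,\cdot))\,dx\leq\|\nabla v\|_{L^2(D_T)}^2.
\end{equation}

\begin{proposition}\label{rigid}
Let $(u,v)\in C^2(D_T)$ be a traveling wave of any speed. If $u_y\geq a>0$ and $0<q\leq b$ on $D_T$, with constants satisfying $b<a\beta_T$, then $v\equiv0$.
\end{proposition}

\begin{proof}
Fix $x$, and let $z$ be the point given by Lemma \ref{slide} for $f=u(x,\cdot)-c$. Then $v(x,z)=0$, by \eqref{v-eq} and $q>0$ if $f(z)=0$, and by \eqref{bc} if $z=\pm1$. For $y\neq z$ we have $-v\Delta v=qv^2/f$, which is nonpositive for $y<z$. Thus \eqref{key} gives
\[
-\int_{-1}^1v\Delta v\,dy\leq b\int_z^1\frac{v^2}{f}\,dy\leq\frac{b}{a\beta_T}E(v(x,\cdot)).
\]
Integrating in $x$ and using \eqref{bc} and \eqref{wirt}, we obtain
\[
\|\nabla v\|_{L^2(D_T)}^2\leq\frac{b}{a\beta_T}\|\nabla v\|_{L^2(D_T)}^2.
\]
Hence $\nabla v\equiv0$, and $v\equiv0$ by \eqref{bc}.
\end{proof}

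\begin{proof}[Proof of Theorem \ref{main} (1)]
Let $0<\beta<\beta_T$. Choose $\eta\in(0,\beta)$ such that $\beta+\eta<(1-\eta)\beta_T$. Since $H^s(D_T)\subset C^2(D_T)$, we have $|u_y-1|\leq\eta$ and $|\Delta u|\leq\eta$ if $\varepsilon_0$ is small. Now apply Proposition \ref{rigid} with $a=1-\eta$ and $b=\beta+\eta$.
\end{proof}

\section{Existence of traveling waves for $|\beta|\geq\beta_T$}

We use the Crandall-Rabinowitz theorem \cite[Theorem 1.7]{CR} in the following form.

\begin{lemma}\label{CRlem}
Let $X,Y$ be Banach spaces, and let $F(b,h)$ be a $C^2$ map from a neighborhood of $(b_0,0)\in\mathbb{R}\times X$ to $Y$ with $F(b,0)=0$. Suppose that $L=F_h(b_0,0)$ is Fredholm of index $0$, that $\ker L$ is spanned by one vector $h_*\neq0$, and that $F_{bh}(b_0,0)h_*\notin\operatorname{Ran}L$. Then $F$ has zeros $(b,h)$ with $h\neq0$ arbitrarily close to $(b_0,0)$.
\end{lemma}

\begin{proposition}\label{bif}
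Let $c<-1$, let $m\geq2$ be an integer, and let $\eta>0$. There exist $b>0$ and a non-parallel traveling wave $(u,v)$ on $D_T$, with speed $c$ and Coriolis parameter $b$, such that
\[
|b-B(c)|+\|(u,v)-(y,0)\|_{C^m(D_T)}<\eta.
\]
\end{proposition}

\begin{proof}
\textbf{Step 1. Streamline coordinates.} For $(x,p)\in D_T$ put $r=p-c>0$. Define
\begin{align*}
Y&=\Big\{h\in H^{m+1}(D_T):\ h\text{ is even in }x,\ \int_0^Th\,dx=0\text{ for all }p\Big\},\\
X&=\big\{h\in Y\cap H^{m+3}(D_T):\ h(x,\pm1)=0\big\},
\end{align*}
with the norms of $H^{m+1}$ and $H^{m+3}$. Note that $X\subset C^{m+1}(D_T)$. For small $h\in X$, the map $\Phi(x,p)=(x,p+h(x,p))$ is a $C^{m+1}$ diffeomorphism of $D_T$ which fixes the walls. Define $\psi$ by $\psi\circ\Phi=r^2/2$, and the divergence-free field $(u,v)$ by $(u-c,v)=(\psi_y,-\psi_x)$.

For a $C^1$ function $g$ and $G=g\circ\Phi$, the chain rule gives
\[
g_y\circ\Phi=\frac{G_p}{1+h_p},\qquad g_x\circ\Phi=G_x-\frac{h_xG_p}{1+h_p}.
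\]
Consequently,
\begin{gather*}
U:=(u-c)\circ\Phi=\frac{r}{1+h_p},\qquad V:=v\circ\Phi=h_xU,\\
W(h):=\omega\circ\Phi=V_x-\frac{h_xV_p+U_p}{1+h_p},
\end{gather*}
and $\big((u-c)g_x+vg_y\big)\circ\Phi=UG_x$. These formulas show that \eqref{bc} holds, that $v\not\equiv0$ if $h\neq0$, and that $(u,v)\to(y,0)$ in $C^m(D_T)$ as $h\to0$ in $X$.

Taking $g=\omega+by$, we see that \eqref{vor} holds with $\beta=b$ exactly when $W(h)+bh$ is independent of $x$. Since $h$ has zero mean in $x$, this is the equation
\begin{equation}\label{F}
F(b,h):=W(h)-\frac1T\int_0^TW(h)\,dx+bh=0.
\end{equation}
A solution of \eqref{F} also solves \eqref{eq} with a periodic pressure. Indeed, the field $(u-c)\vec v_x+v\vec v_y+byJ\vec v$ is curl-free by \eqref{vor}, and its circulation along a wall is $\int_0^T(u-c)u_x\,dx=0$. So it is a gradient on $D_T$.

\smallskip
\textbf{Step 2. Bifurcation.} Since $H^k(D_T)$ is a Banach algebra for $k\geq2$, and $W(h)$ is even in $x$, the map $F$ is smooth into $Y$ for $b\in\mathbb{R}$ and small $h\in X$. To first order in $h$, we have $U=r-rh_p$ and $V=rh_x$. Thus, with $\Delta=\pa_x^2+\pa_p^2$,
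\[
W(0)=-1,\qquad W'(0)h=rh_{xx}+rh_{pp}+2h_p=\Delta(rh).
\]
Hence $F(b,0)=0$ and $F_h(b,0)h=\Delta(rh)+bh$. We check the hypotheses of Lemma \ref{CRlem} at $b_0=B(c)$.

By the standard theory of the Dirichlet problem, $h\mapsto\Delta(rh)$ is an isomorphism from $X$ to $Y$. The inclusion $X\subset Y$ is compact. So $L=F_h(b_0,0)$ is Fredholm of index $0$.

Let $Lh=0$, and expand $rh=\sum_{k\geq1}\phi_k(p)\cos(k\alpha x)$. Then
\[
-\phi_k''+k^2\alpha^2\phi_k=B(c)\frac{\phi_k}{p-c},\qquad\phi_k(\pm1)=0.
\]
Multiplying by $\phi_k$ and using \eqref{B}, we get $(k^2-1)\alpha^2\|\phi_k\|_{L^2}^2\leq0$. So $\phi_k=0$ for $k\geq2$. For $k=1$, we have a regular Sturm-Liouville problem with the smooth positive weight $1/(p-c)$, and by \eqref{B} its first eigenvalue is $B(c)$. This eigenvalue is simple, with a smooth eigenfunction $\phi_*$. Thus $\ker L$ is spanned by $h_*=r^{-1}\phi_*(p)\cos(\alpha x)$.

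Finally, $F_{bh}(b_0,0)h_*=h_*$. For every $h\in X$, Green's formula gives
\[
\int_{D_T}rh_*\,Lh=\int_{D_T}rh\,Lh_*=0,
\]
whereas $\int_{D_T}rh_*^2>0$. So $h_*\notin\operatorname{Ran}L$. Lemma \ref{CRlem} and Step 1 now yield the required waves.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (2)]
Let $\beta\geq\beta_T$, and fix an integer $m\geq\max\{s,2\}$. By Lemma \ref{lem-B}, there is $c_0\leq-1$ with $B(c_0)=\beta$. We take $c_0=-1$ if $\beta=\beta_T$, and necessarily $c_0<-1$ if $\beta>\beta_T$.

Apply Proposition \ref{bif} with $c=c_n:=c_0-1/n$ and $\eta=1/n$. It gives non-parallel waves $(u_n,v_n)\to(y,0)$ in $C^m(D_T)$, whose Coriolis parameters $b_n$ tend to $B(c_0)=\beta$. Put $a_n=\beta/b_n\to1$. The traveling wave equation is invariant under multiplying $u,v,c,\beta$ by a constant and $P$ by its square. So $(a_nu_n,a_nv_n)$ is a non-parallel traveling wave on $D_T$ with Coriolis parameter exactly $\beta$ and speed $a_nc_n$. These waves converge to $(y,0)$ in $H^s(D_T)$, and their speeds converge to $c_0$.
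\end{proof}

The proof of Theorem \ref{main} is complete.

\section{Traveling speeds inside $(-1,1)$ and perturbations in $H^{>5/2}$}

In this section, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ denote the norm and the inner product of $L^2(D_T)$. For Theorem \ref{inside} we follow the scheme of \cite{CLZ}: $v$ vanishes below the critical level, and a Carleman estimate combined with Hardy's inequality shows that it vanishes above. In our setting, one global weight depending only on $y$ is enough.

\begin{proof}[Proof of Theorem \ref{inside}]
If $\varepsilon_\delta$ is small, then $u_y\geq1/2$, $0<q\leq2\beta$ and $u(x,-1)<c<u(x,1)$. So $\{u=c\}$ is the graph of a continuous function $z:\mathbb{T}\to(-1,1)$. By \eqref{v-eq}, $v$ vanishes on this graph and $v\Delta v\geq0$ below it. Hence $v^2$ is subharmonic in $\{-1<y<z(x)\}$ and vanishes on the boundary of this set. So $v=0$ there, and in particular $v_y(x,-1)=0$.

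For $\tau>0$, put $\varphi=\tau(y-1)^2/2$, $g=\varphi'$ and $w=e^\varphi v$. Then
\[
e^\varphi\Delta v=Sw+Aw,\qquad Sw=\Delta w+g^2w,\qquad Aw=-2gw_y-\tau w.
\]
Both $w$ and $gw_y^2$ vanish on the two walls, so integration by parts gives
\[
\langle w_{xx},Aw\rangle=0,\qquad\langle w_{yy},Aw\rangle=2\tau\|w_y\|^2,\qquad\langle g^2w,Aw\rangle=2\tau\|gw\|^2.
\]
Therefore $\|e^\varphi\Delta v\|^2\geq4\langle Sw,Aw\rangle\geq8\tau\|w_y\|^2$. On the other hand, \eqref{v-eq}, \eqref{slope} and \eqref{hardy} give
\[
\|e^\varphi\Delta v\|\leq4\beta\Big\|\frac{w}{y-z(x)}\Big\|\leq8\beta\|w_y\|.
\]
Taking $\tau>8\beta^2$, we get $w_y\equiv0$, and hence $v\equiv0$.
\end{proof}

Below $C^2$ regularity, $q$ may vanish on the critical level, and $v$ need not. As in the argument of \cite{LZ} for $\beta=0$, it is enough that one of the two vanishes.

\begin{proof}[Proof of Theorem \ref{low}]
The proof of part (2) applies to every $s\geq0$. For part (1), we may assume $0<\beta<\beta_T$ and $s=5/2+\gamma$ with $0<\gamma<1/2$. Let $\|(u,v)-(y,0)\|_{H^s(D_T)}<\varepsilon$ with $\varepsilon$ small. Constants $C$ depend only on $s$ and $T$.

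Since $H^s(D_T)\subset C^1(D_T)$, we have $u_y\geq a:=1-C\varepsilon\geq1/2$. Moreover,
\[
H^{s-2}(D_T)\subset L^2\big(\mathbb{T};H^{s-2}(-1,1)\big)\subset L^2\big(\mathbb{T};C^\gamma([-1,1])\big).
\]
So $N(x):=\|\Delta u(x,\cdot)\|_{C^\gamma}$ satisfies $\|N\|_{L^2(\mathbb{T})}\leq C\varepsilon$. Also, for almost every $x$, the terms of \eqref{v-eq} are continuous in $y$ and the equation holds for all $y$. Fix such an $x$, put $\phi=v(x,\cdot)$, and take $f$ and $z$ as in Proposition \ref{rigid}. Then $q(x,z)\phi(z)=0$. We claim that
\begin{equation}\label{line}
-\int_{-1}^1v\Delta v\,dy=\int_{-1}^1\frac{q\phi^2}{f}\,dy\leq\frac{\beta}{a\beta_T}E(\phi)+CN(x)\|\phi\|_{L^2}\|\phi'\|_{L^2}.
\end{equation}
If $\phi(z)=0$, write $q=\beta-\Delta u$. The term with $\beta$ is nonpositive for $y<z$ and is bounded by \eqref{key} for $y>z$. The term with $\Delta u$ is bounded by \eqref{slope} and \eqref{hardy}. If instead $q(x,z)=0$, then $|q/f|\leq2N(x)|y-z|^{\gamma-1}$, which is integrable, and $\phi^2\leq2\|\phi\|_{L^2}\|\phi'\|_{L^2}$. This proves \eqref{line}.

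Since $v$ has zero mean in $x$, we have $v(x,y)^2\leq T\int_0^Tv_x(x',y)^2dx'$, and so $\|v(x,\cdot)\|_{L^2}\leq\sqrt T\|v_x\|$ for all $x$. Integrating \eqref{line} in $x$ and using \eqref{wirt}, we obtain
\[
\|\nabla v\|^2\leq\frac{\beta}{a\beta_T}\|\nabla v\|^2+C\|N\|_{L^2(\mathbb{T})}\|v_x\|\|v_y\|\leq\Big(\frac{\beta}{a\beta_T}+C\varepsilon\Big)\|\nabla v\|^2.
\]
The last factor in parentheses is less than $1$ for small $\varepsilon$, so $v\equiv0$.
\end{proof}

\end{document}
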